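\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\bL}{\mathbb L}

\begin{document}
\title{Controllability of the nonlinear Zakharov-Kuznetsov equation\\ from an arbitrarily small region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
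We study the nonlinear Zakharov-Kuznetsov equation on a rectangle or on a bounded three-dimensional cylinder, with a control supported in an arbitrary open subset of the left side or of the domain. We show that the uncontrolled solutions are analytic in time, and we deduce the local exact controllability to the trajectories in any time. On a rectangle, we also obtain the null controllability of all $L^2$ data in large time and the exponential stabilization by an arbitrarily localized damping.
\end{abstract}

\section{Introduction}

The Zakharov-Kuznetsov (ZK) equation
\begin{equation}\label{ZK}
u_t+\Delta u_x+au_x+uu_x=0
\end{equation}
was introduced in \cite{ZK} to describe ion-acoustic waves in a magnetized plasma. The variable $x\in\R$ runs along the magnetic field, $y\in\R^d$ with $d\in\{1,2\}$ is the transverse variable, $\Delta=\partial_x^2+\Delta_y$, and $a$ is a real constant. The solutions that do not depend on $y$ solve the Korteweg-de Vries (KdV) equation
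\[
z_t+z_{xxx}+az_x+zz_x=0 .
\]
Three basic facts are known for KdV on an interval $(0,L)$ with the boundary conditions $z(0,t)=h(t)$, $z(L,t)=z_x(L,t)=0$. The equation is locally exactly controllable to the trajectories by means of $h$ \cite{R2004,GG}. When $h=0$, the same is true with a distributed control supported in any subinterval \cite{CPR}. Finally, a damping supported in any subinterval makes all the solutions decay exponentially \cite{PVZ,P}.

Much less is known for ZK. The initial boundary value problem in a bounded domain was solved in \cite{STW,F}. On a rectangle, Faminskii \cite{F} obtained the exact controllability near zero, for noncritical lengths, with a Neumann control acting on the whole right side. Chen and Rosier \cite{CR}, extending \cite{MRRR}, proved the null controllability of the \emph{linear} equation with a Dirichlet control acting on the \emph{whole} left side, and they exhibited a class of reachable states. The linear equation on the two-dimensional torus is controlled from any open set in \cite{CKP}, by nonharmonic Fourier series. A Carleman estimate and a unique continuation property can be found in \cite{C}. Exponential decay was proved in \cite{DL,F} for small data under a restriction on the size of the rectangle, and in \cite{MNS} with a localized damping, by means of a unique continuation property for compactly supported solutions. Our purpose is to establish for ZK the three facts recalled above, with no condition on the size or the position of the control region.

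Let $D\subset\R^d$ be a bounded connected open set, either convex or of class $C^2$, and let $\Omega:=(-1,1)\times D$. (Any other length reduces to this one by scaling.) We consider the system
\begin{align}
u_t+\Delta u_x+au_x+uu_x&=h_1 &&\text{in }\Omega\times(0,T),\label{A1}\\
u(1,y,t)=u_x(1,y,t)&=0 &&\text{in }D\times(0,T),\label{A2}\\
u(-1,y,t)&=h_2(y,t) &&\text{in }D\times(0,T),\label{A3}\\
u&=0 &&\text{on }(-1,1)\times\partial D\times(0,T),\label{A4}\\
u(\cdot,\cdot,0)&=u_0 &&\text{in }\Omega.\label{A5}
\end{align}
There is only one control $h$. It acts in a nonempty open set $\omega$, in one of two ways:
\[
\text{(B)}\quad \omega\subset D,\ \ (h_1,h_2)=(0,h);\qquad\qquad
\text{(I)}\quad \omega\subset \Omega,\ \ (h_1,h_2)=(h,0).
\]
A solution with $h=0$ is called a \emph{trajectory}. We answer the following questions.\\[2mm]
1. (Controllability to the trajectories) If $u_0$ is close to the initial state of a trajectory $\bar u$, is there a control for which $u(T)=\bar u(T)$?\\
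2. (Global null controllability) Can every initial state, however large, be brought to rest?\\
3. (Stabilization) Does a damping acting only in $\omega$ force an exponential decay?\\[-2mm]

The state space is
\[
\cH:=L^2(\Omega)\quad\text{if }d=1,\qquad \cH:=L^2(-1,1;H^1_0(D))\quad\text{if }d=2 .
\]
We fix an arbitrary integer $m\ge3$ and take the controls on a time interval $I$ in the space
\[
\cU(I):=H^m_0(I;H^m_0(\omega)),
\]
whose elements are always extended by zero. Solutions are defined in Section 2; for $d=1$ they are the weak solutions of \cite{F}. Every element of $\cH$ is the initial state of a unique trajectory on some time interval, and this trajectory is global if $d=1$.

The main result of the paper is the following.

\begin{theorem}\label{T1}
Let $d\in\{1,2\}$, let $\omega$ be as in {\rm(B)} or {\rm(I)}, let $T>0$, and let $\bar u$ be any trajectory on $[0,T]$. There exist $r,C>0$ such that, for every $u_0\in\cH$ with $\|u_0-\bar u(0)\|_{\cH}\le r$, one can find $h\in\cU(0,T)$ with $\|h\|_{\cU(0,T)}\le C\|u_0-\bar u(0)\|_{\cH}$ for which the solution of \eqref{A1}-\eqref{A5} exists on $[0,T]$ and satisfies
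\[
u(T)=\bar u(T).
\]
\end{theorem}

On a rectangle, we obtain two results for large data.

\begin{theorem}\label{T2}
Let $d=1$ and let $\omega$ be as in {\rm(B)} or {\rm(I)}. For every $R>0$ there exists $T>0$ such that, for every $u_0\in L^2(\Omega)$ with $\|u_0\|_{L^2(\Omega)}\le R$, some control $h\in\cU(0,T)$ gives $u(T)=0$.
\end{theorem}

\begin{theorem}\label{T3}
Let $d=1$, and let $\beta\in L^\infty(\Omega)$ be nonnegative, and positive a.e.\ in some nonempty open set. There exist $\nu>0$ and, for every $R>0$, a constant $C_R$ such that the solutions of \eqref{A1}-\eqref{A5} with $h_1=-\beta u$, $h_2=0$ and $\|u_0\|_{L^2(\Omega)}\le R$ satisfy
\[
\|u(t)\|_{L^2(\Omega)}\le C_R\,e^{-\nu t}\|u_0\|_{L^2(\Omega)}\qquad\forall t\ge0 .
\]
\end{theorem}

Along the way we show that the linear equation is null controllable in $L^2(\Omega)$ from any $\omega$, with a cost at most $e^{C/T^3}$ for small $T$ (Theorem \ref{T5}). As far as we know, this is already new for the system of \cite{CR}.

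The difficulty is that the hyperplanes $y_i=\text{const}$ are characteristic for \eqref{ZK}, and that many wave packets cross $\Omega$ without meeting $\omega$. We do not look for a Carleman estimate for the evolution operator. We use instead the following smoothing property, which has an interest of its own.

\begin{theorem}\label{T4}
Let $d\in\{1,2\}$. Every trajectory on $[0,T]$ is a real analytic map from $(0,T)$ into $H^1_0(\Omega)$.
\end{theorem}

For the linear equation, our proof replaces the Gevrey bound $\|\partial_t^nu(t)\|_{L^2}\le C^nn^{3n/2}t^{-3n/2}\|u_0\|_{L^2}$ of \cite{MRRR,CR} by the bound $C^{n+1}n!\,t^{-3n/2}\|u_0\|_{L^2}$. (For KdV on the line, an analytic smoothing effect was obtained for special data in \cite{KO}.) The idea is to estimate $\partial_t^nu$ with Kato's weight $e^{sx}$ \cite{K}, taking $s$ of the order of $n^{1/3}$.

Analyticity reduces the observability of the adjoint equation to a stationary problem. The vector of the first $N$ Taylor coefficients in time of a solution satisfies a differential inequality for the operator $\partial_x\Delta$, with a potential of size $N$ and a remainder exponentially small in $N$. We prove that such a vector is observed from $\omega$ at the cost $e^{CN^{2/3}}$, so that the remainder can be neglected.

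That analyticity in time may replace pseudoconvexity in unique continuation is known from \cite{T,RZ}. This principle was applied to nonlinear waves in \cite{JL,LL}, and analyticity was used for the observability of parabolic equations in \cite{EMZ}. We do not use the results of these papers. The two time iterations in our proof are those of \cite{LR,Mi} and of \cite{ACU}; see also \cite{Ma}.

Section 2 contains the functional setting. Theorem \ref{T4} is proved in Section 3, and the stationary estimate in Section 4. Section 5 deals with the linearized equation. Theorem \ref{T1} is proved in Section 6, and Theorems \ref{T2} and \ref{T3} in Section 7.

\section{Preliminaries}

All functions are real valued. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Omega)$ or to $L^2(-1,1)$. By the assumption on $D$, the Dirichlet Laplacian on $D$ has domain $H^2(D)\cap H^1_0(D)$ \cite{G}. Let $(e_j)_{j\ge1}$ be an orthonormal basis of eigenfunctions, with $-\Delta_ye_j=\lambda_je_j$ and $\lambda_j\ge\lambda_1>0$. We write $u=\sum_j\hat u_j(x)e_j(y)$. Set
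\[
A_j\phi:=-\phi'''+\lambda_j\phi',\qquad \cD(A_j):=\{\phi\in H^3(-1,1);\ \phi(-1)=\phi(1)=\phi'(1)=0\}.
\]
As in \cite{R1997}, $A_j$ is closed and dissipative, and the reflection $x\mapsto-x$ conjugates it to its adjoint. Hence the direct sum $A=-\Delta\partial_x$ of the $A_j$, with domain
\[
\cD(A):=\Big\{u\in L^2(\Omega);\ \hat u_j\in\cD(A_j)\ \ \forall j,\ \ \sum_j\|A_j\hat u_j\|^2<\infty\Big\},
\]
generates a semigroup of contractions in $L^2(\Omega)$, and the reflection conjugates $A$ to $A^*$. The finite sums $\sum_j\hat u_je_j$ are dense in $\cD(A)$ for the graph norm. The next lemma is a version of \cite[Proposition 2]{STW} and \cite[Lemma 2.1]{CR}.

\begin{lemma}\label{Ldom}
If $v\in\cD(A)$, then $v$ and $(x+1)v_x$ belong to $H^2(\Omega)\cap H^1_0(\Omega)$, and
\begin{equation}\label{dom}
\|v\|_{H^2(\Omega)}+\|(x+1)v_x\|_{H^2(\Omega)}+\|v_{xx}(1,\cdot)\|_{H^{1/2}(D)}\le C\|Av\|,\qquad \|\nabla v\|^2\le C\|v\|\,\|Av\| .
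\end{equation}
\end{lemma}

\begin{proof}
Let $\phi=\hat v_j$. From $-((x+1)\phi,A_j\phi)=\frac32\|\phi'\|^2+\frac{\lambda_j}2\|\phi\|^2$ we get $\lambda_j\|\phi\|\le4\|A_j\phi\|$. The function $g=\phi''-\lambda_j\phi$ satisfies $g'=-A_j\phi$ and
\[
\Big|\int_{-1}^1(1-x^2)g\,dx\Big|=\Big|\int_{-1}^1\big(2+\lambda_j(1-x^2)\big)\phi\,dx\Big|\le C\|A_j\phi\|,
\]
so that $\|g\|\le C\|A_j\phi\|$ by Poincar\'e's inequality. For $\zeta\in H^2\cap H^1_0(-1,1)$ we have
\[
\|\zeta''-\lambda_j\zeta\|^2=\|\zeta''\|^2+2\lambda_j\|\zeta'\|^2+\lambda_j^2\|\zeta\|^2 .
\]
We apply this to $\zeta=\phi$, then to $\zeta=(x+1)\phi'$, for which $\zeta''-\lambda_j\zeta=2\phi''-(x+1)A_j\phi$. Summing in $j$ gives the two $H^2$ bounds. The other bounds follow from the trace theorem and from $\|\nabla v\|^2=-(v,\Delta v)$.
\end{proof}

For $\sigma\in\{0,1\}$ and $s\ge0$, we set
\[
|u|_s^2:=\sum_j\lambda_j^\sigma\|e^{s(x+1)}\hat u_j\|^2,\qquad
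|\nabla u|_s^2:=\sum_j\lambda_j^\sigma\big(\|e^{s(x+1)}\hat u_j'\|^2+\lambda_j\|e^{s(x+1)}\hat u_j\|^2\big),
\]
and we denote by $(\cdot,\cdot)_s$ the scalar product of $|\cdot|_s$. Let $\cH_\sigma$ be the space normed by $|u|_0$. Let $\cV_\sigma$ be the space, normed by $|\nabla u|_0$, of the $u$ with $\hat u_j\in H^1_0(-1,1)$ for all $j$ and $|\nabla u|_0<\infty$. Thus $\cH_0=L^2(\Omega)$, $\cV_0=H^1_0(\Omega)\subset\cH_1$, and $\cH=\cH_{d-1}$. Since $\|\zeta'-s\zeta\|^2=\|\zeta'\|^2+s^2\|\zeta\|^2$ for $\zeta\in H^1_0(-1,1)$, we have
\begin{equation}\label{hardy}
\|e^{s(x+1)}u\|_{\cV_\sigma}\le|\nabla u|_s .
\end{equation}
We also set $\cW_0:=L^4(\Omega)$ and $\cW_1:=L^\infty(-1,1;L^4(D))\cap L^2(-1,1;W^{1,4}_0(D))$.

\begin{lemma}\label{Lprod}
The space $\cV_1$ is continuously embedded in $L^\infty(\Omega)$. If $\sigma\ge d-1$, then
\begin{equation}\label{prod}
\|u\|_{\cH_\sigma}\le C\|u\|_{\cW_\sigma},\qquad \|uv\|_{\cH_\sigma}\le C\|u\|_{\cW_\sigma}\|v\|_{\cW_\sigma},\qquad \|u\|^2_{\cW_\sigma}\le C\|u\|_{\cH_\sigma}\|u\|_{\cV_\sigma}.
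\end{equation}
\end{lemma}

\begin{proof}
From $\hat u_j(x)^2\le2\|\hat u_j\|\|\hat u_j'\|$ we obtain, for all $x$,
\[
\sum_j\lambda_j^{3/2}\hat u_j(x)^2\le\|u\|_{\cV_1}^2,\qquad \sum_j\lambda_j\hat u_j(x)^2\le2\|u\|_{\cH_1}\|u\|_{\cV_1}.
\]
The first bound gives the embedding, because $H^{3/2}(D)\subset L^\infty(D)$. The first two estimates in \eqref{prod} follow from H\"older's inequality. If $\sigma=0$ and $d=1$, the third one is Ladyzhenskaya's inequality. If $\sigma=1$, it follows from the second bound above and from $\|\nabla_yz\|^2_{L^4(D)}\le C\|z\|_{H^1(D)}\|z\|_{H^2(D)}$.
\end{proof}

For a bounded interval $I=(t_1,t_2)$, let
\[
X_\sigma(I):=C(\bar I;\cH_\sigma)\cap L^2(I;\cV_\sigma),\qquad Y_\sigma(I):=L^4(I;\cW_\sigma).
\]
If $\sigma\ge d-1$, then $X_\sigma(I)\subset Y_\sigma(I)$ by \eqref{prod}. A solution of
\begin{equation}\label{lin}
u_t=Au+f+g_x,\qquad u(t_1)=u_0,
\end{equation}
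is a function $u\in C(\bar I;L^2(\Omega))$ with $u(t_1)=u_0$ such that $\frac d{dt}(u,\phi)=(u,A^*\phi)+(f,\phi)-(g,\phi_x)$ for all $\phi\in\cD(A^*)$.

\begin{proposition}\label{Plin}
Let $\sigma\in\{0,1\}$, $u_0\in\cH_\sigma$ and $f,g\in L^2(I;\cH_\sigma)$. Then \eqref{lin} has a unique solution. It belongs to $X_\sigma(I)$ and, if $|I|\le1$,
\begin{equation}\label{linest}
\|u\|_{X_\sigma(I)}\le C\big(\|u_0\|_{\cH_\sigma}+|I|^{1/2}\|f\|_{L^2(I;\cH_\sigma)}+\|g\|_{L^2(I;\cH_\sigma)}\big).
\end{equation}
Moreover, in the sense of distributions on $I$,
\begin{align}
\tfrac12\tfrac d{dt}|u|_s^2+s|\nabla u|_s^2&\le4s^3|u|_s^2+(f,u)_s-(g,u_x+2su)_s &&\forall s\ge0,\label{en1}\\
\tfrac d{dt}|u|_s^2+s|\nabla u|_s^2&\le10s^3|u|_s^2+2|f|_s|u|_s+3|g|_s^2 &&\forall s\ge1.\label{en2}
\end{align}
\end{proposition}

\begin{proof}
Uniqueness holds for any generator of a $C_0$ semigroup \cite{B}. Suppose first that the data involve finitely many $e_j$, with smooth compactly supported coefficients. The solution is then classical. With $E=e^{2s(x+1)}$, the multiplier $E\hat u_j$ gives
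\[
\frac12\frac d{dt}\int E\hat u_j^2+s\int E\big(3|\hat u_j'|^2+\lambda_j\hat u_j^2\big)+\frac12|\hat u_j'(-1)|^2
=\int E\big(4s^3\hat u_j^2+\hat f_j\hat u_j-\hat g_j(\hat u_j'+2s\hat u_j)\big).
\]
This yields \eqref{en1}, and \eqref{en2} follows by Young's inequality. For \eqref{linest}, take $s=1$, write $2|f|_1|u|_1\le|I||f|_1^2+|I|^{-1}|u|_1^2$ and use Gronwall's lemma. The general case follows by density.
\end{proof}

Let $\ell(x):=(1-x)^2/4$ and $h\in\cU(I)$. We say that $u$ solves $u_t+\Delta u_x=h_1+g_x$ with the boundary conditions \eqref{A2}-\eqref{A4} if $u-\ell h_2$ solves \eqref{lin} with
\[
f=h_1-\ell\,\partial_th_2-\ell'\Delta_yh_2 .
\]
The norms of this $f$ in $L^2(I;\cH_\sigma)$ and of $\ell h_2$ in $C(\bar I;\cH_\sigma)\cap Y_\sigma(I)$ are at most $C\|h\|_{\cU(I)}$, with $C$ independent of $I$. Integrating by parts, we obtain for $\phi\in\cD(A^*)$
\begin{equation}\label{weak}
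\frac d{dt}(u,\phi)=(u,A^*\phi)-(g,\phi_x)+(h_1,\phi)+\int_Dh_2\,\phi_{xx}(-1,y)\,dy .
\end{equation}
A \emph{solution} of \eqref{A1}-\eqref{A4} is such a function $u$, with $u-\ell h_2\in X_{d-1}(I)$ and $g=-au-u^2/2$. The choice $g=-bw$ defines the solutions of the linear system
\begin{equation}\label{linb}
w_t+\Delta w_x+(bw)_x=h_1,\qquad w\text{ satisfies \eqref{A2}-\eqref{A4}},\qquad w(t_1)=w_0 .
\end{equation}
If $b\in L^\infty(\Omega\times I)$, then \eqref{linest} and the contraction principle show that \eqref{linb} is well posed in $L^2(\Omega)$.

\begin{proposition}\label{Pnl}
{\rm(i)} System \eqref{A1}-\eqref{A5} has at most one solution.

{\rm(ii)} Let $\bar u$ be a trajectory on $[0,T]$ and $b=a+\bar u$. There exist $r_0,K>0$ with the following property. Let $I=(t_1,t_2)\subset(0,T)$, $w_0\in\cH$, $h\in\cU(I)$ and $r:=\|w_0\|_\cH+\|h\|_{\cU(I)}$. Then \eqref{linb} has a unique solution with $w-\ell h_2\in X_{d-1}(I)$, and $\|w\|_{C(\bar I;\cH)}\le Kr$. If $r\le r_0$, then \eqref{A1}-\eqref{A4} has a solution $u$ on $\bar I$ with $u(t_1)=\bar u(t_1)+w_0$, and
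\begin{equation}\label{quad}
\|u-\bar u-w\|_{C(\bar I;\cH)}\le Kr^2 .
\end{equation}

{\rm(iii)} Let $d=1$ and $0\le\beta\in L^\infty(\Omega)$. For every $u_0\in L^2(\Omega)$, system \eqref{A1}-\eqref{A5} with $h_1=-\beta u$ and $h_2=0$ has a unique global solution, and
\begin{equation}\label{energy}
\|u(t)\|^2+2\int_0^t\!\!\int_\Omega\beta u^2\le\|u_0\|^2,\qquad \int_0^1\|\nabla u\|^2dt\le C(1+\|u_0\|^2)\|u_0\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
We omit the index $\sigma=d-1$. By \eqref{prod}, on any interval $I'$,
\[
\|(a+\bar u)w\|_{L^2(I';\cH)}\le C\big(|I'|^{1/4}+\|\bar u\|_{Y(I')}\big)\|w\|_{Y(I')} .
\]
Split $(0,T)$ into finitely many intervals on which the factor in parentheses is small, and apply \eqref{linest} to $w-\ell h_2$ on each of them. We find that the problem with $g=-bw+g_1$ has a unique solution, and that
\[
\|w\|_{C(\bar I;\cH)}+\|w\|_{Y(I)}\le C\big(r+\|g_1\|_{L^2(I;\cH)}\big)
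\]
with $C$ independent of $I$. Only the fact that $\bar u\in Y(0,T)$ was used. Replacing $\bar u$ by the half sum of two solutions, we obtain (i). In (ii), the function $z=u-\bar u-w$ has to solve the same problem with zero initial state, zero control and $g_1=-(w+z)^2/2$. For $r$ small, this defines a contraction of the ball of radius $r$ in $Y(I)$, and \eqref{quad} follows.

In (iii), $\|e^{tA}u_0\|_{Y(0,\delta)}\to0$ as $\delta\to0$, so that a contraction in a small ball of $Y(0,\delta)$ gives a local solution. Uniqueness is proved as in (i). For $g=-au-u^2/2$ we have $(g,u_x)=0$ and
\[
-(g,u_x+2u)_1=\int_\Omega e^{2(x+1)}\big(au^2+\tfrac23u^3\big)\le C\|u\|^2(1+\|\nabla u\|).
\]
Thus \eqref{en1} with $s=0$ and $s=1$ gives \eqref{energy} as long as the solution exists. If the maximal time $T^*$ were finite, $g$ would belong to $L^2(\Omega\times(0,T^*))$ and $u$ would have a limit in $L^2(\Omega)$ at $T^*$, which is impossible.
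\end{proof}

\section{Analyticity in time}

Let $0<\delta\le1$, $\sigma\in\{0,1\}$ and $s_n:=(n+1)^{1/3}$. A number $\varepsilon\in(0,1)$, independent of $\delta$, will be fixed in Proposition \ref{Pan}. For a function $u$ of $t\in(0,\delta)$, set
\[
u^{\langle n\rangle}:=\frac{\varepsilon^n}{n!}\,t^{3n/2}e^{s_n(x+1)}\partial_t^nu,\qquad
[u]_n^2:=\sup_{0<t<\delta}t^{3n}|\partial_t^nu|_{s_n}^2+s_n\int_0^\delta t^{3n}|\nabla\partial_t^nu|_{s_n}^2dt .
\]
We introduce the Banach spaces $\bX\subset X_\sigma(0,\delta)$, $\bY\subset Y_\sigma(0,\delta)$ and $\bL\subset L^2(0,\delta;\cH_\sigma)$ defined by the norms
\[
\|u\|_{\bX}:=\sum_{n\ge0}\frac{\varepsilon^n}{n!}[u]_n,\qquad
\|u\|_{\bY}:=\sum_{n\ge0}\|u^{\langle n\rangle}\|_{Y_\sigma(0,\delta)},\qquad
\|u\|_{\bL}:=\sum_{n\ge0}\|u^{\langle n\rangle}\|_{L^2(0,\delta;\cH_\sigma)} .
\]
Clearly $\|u_x\|_{\bL}\le\|u\|_{\bX}$. Leibniz' formula reads
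\begin{equation}\label{leib}
(uv)^{\langle n\rangle}=\sum_{k=0}^ne^{(s_n-s_k-s_{n-k})(x+1)}\,u^{\langle k\rangle}v^{\langle n-k\rangle},
\end{equation}
and the exponentials are at most $1$, since $s_n\le s_k+s_{n-k}$. If $\sigma\ge d-1$, it follows from \eqref{hardy}, \eqref{prod} and \eqref{leib} that
\begin{equation}\label{alg}
\|u\|_{\bY}\le C\|u\|_{\bX},\qquad \|u\|_{\bL}\le C\delta^{1/4}\|u\|_{\bY},\qquad \|uv\|_{\bL}\le C\|u\|_{\bY}\|v\|_{\bY}.
\end{equation}

\begin{proposition}\label{Pan}
There exist $\varepsilon\in(0,1)$ and $C>0$, independent of $\delta$, such that for $u_0\in\cH_\sigma$ and $f,g\in\bL$ the solution of \eqref{lin} on $(0,\delta)$ belongs to $\bX$ and satisfies
\begin{equation}\label{anest}
\|u\|_{\bX}\le C\big(\|u_0\|_{\cH_\sigma}+\delta^{1/2}\|f\|_{\bL}+\|g\|_{\bL}\big).
\end{equation}
\end{proposition}

The proof uses an interpolation inequality.

\begin{lemma}\label{Lint}
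Let $u,z\in\cV_\sigma$ and $f,g\in\cH_\sigma$ satisfy $\hat z_j=-\hat u_j'''+\lambda_j\hat u_j'+\hat f_j+\hat g_j'$ in $\cD'(-1,1)$ for all $j$. Then, for $\mu\ge s\ge1$,
\[
|z|_s\le C\big(\mu^{-1}|\nabla z|_s+\mu^2|\nabla u|_s+|f|_s+\mu|g|_s\big),
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
The modes with $\lambda_j>\mu^2$ contribute at most $\mu^{-1}|\nabla z|_s$. Let $\lambda_j\le\mu^2$. Divide $(-1,1)$ into intervals $Q$ of equal length $l\in[1/\mu,2/\mu]$. For each $Q$, pick $\chi\in C_c^\infty(Q)$ with $\int\chi=1$ and $\|\chi^{(k)}\|_{L^2(Q)}\le Cl^{-k-1/2}$ for $k\le2$. By Poincar\'e's inequality,
\[
\|\hat z_j\|_{L^2(Q)}\le Cl\|\hat z_j'\|_{L^2(Q)}+l^{1/2}\Big|\int\hat z_j\chi\Big|,
\qquad\text{and}\qquad
\int\hat z_j\chi=\int\big(\hat u_j'(\lambda_j\chi-\chi'')+\hat f_j\chi-\hat g_j\chi'\big).
\]
Therefore
\[
\|\hat z_j\|_{L^2(Q)}\le C\big(\mu^{-1}\|\hat z_j'\|_{L^2(Q)}+\mu^2\|\hat u_j'\|_{L^2(Q)}+\|\hat f_j\|_{L^2(Q)}+\mu\|\hat g_j\|_{L^2(Q)}\big).
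\]
As $sl\le2$, the weight $e^{s(x+1)}$ varies by a factor at most $e^2$ on $Q$. We insert it, take squares, and sum in $Q$ and $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pan}]
Write $u_n=\partial_t^nu$, $f_n=\partial_t^nf$, $g_n=\partial_t^ng$ and
\[
G_n^2:=\int_0^\delta t^{3n}\big(\delta|f_n|_{s_n}^2+|g_n|_{s_n}^2\big)dt .
\]
Assume first that $u$ is smooth on the closed time interval with values in $\cV_\sigma$, and that $f,g$ are smooth with values in $\cH_\sigma$. Then $u_n$ solves \eqref{lin} with the forcing terms $f_n,g_n$. Let $n\ge1$ and $s=s_n$. We use \eqref{en2} together with $2|f_n|_s|u_n|_s\le t^{-1}|u_n|_s^2+\delta|f_n|_s^2$ and $3n+1\le3s^3$. This gives
\[
\frac d{dt}\big(t^{3n}|u_n|_s^2\big)+st^{3n}|\nabla u_n|_s^2\le13s^3t^{3n-1}|u_n|_s^2+t^{3n}\big(\delta|f_n|_s^2+3|g_n|_s^2\big).
\]
Next we apply Lemma \ref{Lint} to the identity $u_n=-\Delta\partial_xu_{n-1}+f_{n-1}+\partial_xg_{n-1}$, with $\mu=Kst^{-1/2}$. If the absolute constant $K$ is large enough, we obtain
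\[
13s^3t^{3n-1}|u_n|_s^2\le\frac s2\,t^{3n}|\nabla u_n|_s^2+Ct^{3n-3}\Big(s^7|\nabla u_{n-1}|_s^2+s^5\big(\delta|f_{n-1}|_s^2+|g_{n-1}|_s^2\big)\Big).
\]
Now $s_n^7\le8n^2s_{n-1}$, $s_n^5\le4n^2$ and $0\le s_n-s_{n-1}\le1$. Integrating from $t=0$, we arrive at
\[
[u]_n\le C_0\big(n[u]_{n-1}+nG_{n-1}+G_n\big)\qquad\forall n\ge1,
\]
with an absolute constant $C_0\ge1$. Choose $\varepsilon:=1/(2C_0)$, multiply by $\varepsilon^n/n!$, sum over $1\le n\le N$ and let $N\to\infty$. The result is
\begin{equation}\label{sumn}
\sum_{n\ge0}\frac{\varepsilon^n}{n!}[u]_n\le2[u]_0+C\sum_{n\ge0}\frac{\varepsilon^n}{n!}G_n .
\end{equation}

In the general case, let $\chi_\eta\in C_c^\infty(0,\eta)$ be nonnegative with integral $1$. Set $u^\eta(t):=\int\chi_\eta(\tau)u(t+\tau)d\tau$ for $t\in[0,\delta-\eta]$, and define $f^\eta,g^\eta$ in the same way. These functions are smooth in time and satisfy the equation, so the above computation applies to them on $(0,\delta-\eta)$. Since $t^{3n}\le(t+\tau)^{3n}$, the regularization increases neither $[u]_0$ nor any $G_n$. Letting $\eta\to0$, we obtain \eqref{sumn} for $u$ by weak lower semicontinuity. With \eqref{linest}, this proves \eqref{anest}.
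\end{proof}

The coefficients of the linearized equations will satisfy, on a compact interval $J$ of positive length, the condition
\begin{equation}\label{H}
b\in C^\infty(J;L^\infty(\Omega)),\qquad\|\partial_t^nb(t)\|_{L^\infty(\Omega)}\le B^{n+1}n!\quad\forall n\in\N,\ \forall t\in J .
\end{equation}
Up to a reflection, the adjoint of \eqref{linb} is
\begin{equation}\label{adj}
v_t=Av-bv_x .
\end{equation}

\begin{proposition}\label{Padj}
Assume \eqref{H}. There exist $\delta_0\in(0,1]$ and $C>0$, depending on $b$ only through $B$, with the following property. If $I=(t_0,t_0+\delta)\subset J$, $\delta\le\delta_0$ and $v(t_0)\in L^2(\Omega)$ is given, then \eqref{adj} has a unique solution $v\in X_0(I)$. It belongs to $C^\infty((t_0,t_0+\delta];\cD(A))$, and for $t_0<t\le t_0+\delta$ and $n\in\N$
\begin{equation}\label{adjest}
\|v(t)\|\le C\|v(t_0)\|,\qquad\|A\partial_t^nv(t)\|\le n!\,\Big(\frac C{(t-t_0)^{3/2}}\Big)^{n+1}\|v(t_0)\| .
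\end{equation}
\end{proposition}

\begin{proof}
Take $t_0=0$ and $\sigma=0$. We have $\|b^{\langle k\rangle}\|_{L^\infty}\le e^2B(e^2B\delta^{3/2})^k$. If $e^2B\delta^{3/2}\le1/2$, then \eqref{leib} gives $\|bv_x\|_{\bL}\le2e^2B\|v\|_{\bX}$. Because of the factor $\delta^{1/2}$ in \eqref{linest} and \eqref{anest}, the contraction principle applies with $f=-bv_x$, both in $X_0(I)$ and in $\bX$, when $\delta_0$ is small. Hence $\|v\|_{\bX}\le C\|v(0)\|$. In particular $v$ is smooth on $(0,\delta]$ with values in $H^1_0(\Omega)$. The weak formulation shows that $v(t)\in\cD(A)$ and $Av=v_t+bv_x$, so that $v$ is smooth with values in $\cD(A)$.

Fix $t\in(0,\delta]$ and $\rho>0$ with $B\rho\le1/2$, and set
\begin{equation}\label{taylor}
v_n:=\frac{\rho^n}{n!}\partial_t^nv(t),\qquad b_n:=\frac{\rho^n}{n!}\partial_t^nb(t),\qquad V:=(v_0,\dots,v_N).
\end{equation}
Then $Av_n=\frac{n+1}\rho v_{n+1}+\sum_{k=0}^nb_k\partial_xv_{n-k}$ and $\sum_k\|b_k\|_{L^\infty}\le2B$. Denoting by $|\cdot|$ the Euclidean norm, we infer from Young's convolution inequality that
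\begin{equation}\label{system}
|AV|\le2B|V_x|+\frac1\rho\Big(\sum_{n=1}^{N+1}n^2v_n^2\Big)^{1/2}\qquad\text{a.e. in }\Omega .
\end{equation}
For $\rho=\varepsilon t^{3/2}/2$ we have $\|v_n\|\le C2^{-n}\|v(0)\|$. As $\|V_x\|^2\le C\|V\|\|AV\|$ by \eqref{dom}, we deduce that $\|AV\|\le C\rho^{-1}\|v(0)\|$ for every $N$. This gives \eqref{adjest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\sigma\ge d-1$ and let $\mathcal K$ be a compact subset of $\cH_\sigma$. For $u_0\in\mathcal K$ and $u\in\bY$, let $\Phi(u)\in\bX$ be the solution of \eqref{lin} with $f=0$ and $g=-au-u^2/2$. By \eqref{alg} and \eqref{anest},
\[
\|\Phi(u)-\Phi(v)\|_{\bY}\le C\big(\delta^{1/4}+\|u\|_{\bY}+\|v\|_{\bY}\big)\|u-v\|_{\bY}.
\]
The linear maps $u_0\mapsto\Phi(0)=e^{tA}u_0$ are bounded from $\cH_\sigma$ to $\bY$, uniformly in $\delta\le1$. By dominated convergence, $\|\Phi(0)\|_{\bY}\to0$ as $\delta\to0$ for each $u_0$, hence uniformly on $\mathcal K$. For some $\delta=\delta(\mathcal K)$, the map $\Phi$ is therefore a contraction of a small ball of $\bY$. Its fixed point $u\in\bX$ is a trajectory starting from $u_0$. For $0<t'<\delta$ we have
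\[
\|\partial_t^nu\|_{L^2(t',\delta;\cV_\sigma)}\le n!\,\big(\varepsilon\,t'^{\,3/2}\big)^{-n}\|u\|_{\bX}\qquad\forall n\in\N .
\]
By Sobolev's embedding in time, $\|\partial_t^nu(t)\|_{\cV_\sigma}\le B^{n+1}n!$ on $[t',\delta]$ for some $B$. Thus $u$ is analytic from $(0,\delta)$ into $\cV_\sigma\subset H^1_0(\Omega)$.

If $\bar u$ is a trajectory on $[0,T]$, we apply this with $\sigma=d-1$ and $\mathcal K=\bar u([0,T])$. By uniqueness, $\bar u$ is analytic on $(t_0,t_0+\delta)\cap(0,T)$ for every $t_0\in[0,T)$.
\end{proof}

\begin{corollary}\label{Cb}
If $\bar u$ is a trajectory on $[0,T]$, then $b=a+\bar u$ satisfies \eqref{H} on some interval $J\subset(0,T)$.
\end{corollary}

\begin{proof}
Pick $t_0<T$ with $\bar u(t_0)\in H^1_0(\Omega)\subset\cH_1$, and apply the previous construction at time $t_0$ with $\sigma=1$. The resulting trajectory is $\bar u$ by uniqueness, and $\cV_1\subset L^\infty(\Omega)$.
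\end{proof}

\section{A stationary estimate}

For $v\in\cD(A)$, we set $\cC v:=v_{xx}(1,\cdot)|_\omega$ in case (B) and $\cC v:=v|_\omega$ in case (I). By \eqref{dom}, $\|\cC v\|_{L^2(\omega)}\le C\|Av\|$. Operators act on vectors componentwise, and the norm of a vector is the $\ell^2$ sum of the norms of its components.

\begin{proposition}\label{Pstat}
For every $B>0$ there exists $C>0$ with the following property. If $N\in\N$, $M\ge1$, $V\in\cD(A)^{N+1}$ and $F\in L^2(\Omega)$ satisfy
\begin{equation}\label{ineq}
|AV|\le2B|V_x|+M|V|+|F|\qquad\text{a.e. in }\Omega,
\end{equation}
then
\begin{equation}\label{stat}
\|AV\|\le e^{CM^{2/3}}\big(\|\cC V\|_{H^{-m}(\omega)}+\|F\|\big).
\end{equation}
\end{proposition}

What matters is that $C$ does not depend on $N$, and that the exponent $2/3$ is smaller than $1$. The proof takes four lemmas. The first one is the classical elliptic Carleman estimate (see \cite{FI,LR}). We include its proof because we need uniformity in a parameter $\kappa$. In this section, $\|z\|_\varphi$ denotes the $L^2$ norm of $e^{s\varphi}z$ on $D$ or on $\Omega$.

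\begin{lemma}\label{Lcar}
Let $G=D$ or $G=\Omega$, with outer normal $\nu$. Let $G_0\subset G$ be open (possibly empty), and let $\psi\in C^\infty(\bar G)$ satisfy $\nabla\psi\ne0$ on $\bar G\setminus G_0$. There exist $\alpha,c,C>0$ such that, with $\varphi=e^{\alpha\psi}$,
\[
c\big(s^3\|z\|_\varphi^2+s\|\nabla z\|_\varphi^2\big)-s\int_{\partial G}e^{2s\varphi}\,\partial_\nu\varphi\,|\partial_\nu z|^2\le\|\Delta z-\kappa^2z\|_\varphi^2+e^{Cs}\|z\|^2_{H^1(G_0)}
\]
for all $s\ge C$, $\kappa\ge0$ and $z\in H^2(G)\cap H^1_0(G)$.
\end{lemma}

\begin{proof}
Let $w=e^{s\varphi}z$, $\gamma=\alpha^2\varphi|\nabla\psi|^2$, and
\[
P_1w=\Delta w+(s^2|\nabla\varphi|^2-\kappa^2)w,\qquad P_2w=-2s\nabla\varphi\cdot\nabla w-s(\Delta\varphi+\gamma)w .
\]
Then $P_1w+P_2w=e^{s\varphi}(\Delta z-\kappa^2z)-s\gamma w$, whence $\int_GP_1w\,P_2w\le\|\Delta z-\kappa^2z\|_\varphi^2+Cs^2\int_Gw^2$. Integrations by parts give
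\begin{align*}
\int_GP_1w\,P_2w={}&s\int_G\big(2\varphi''(\nabla w,\nabla w)+\gamma|\nabla w|^2\big)+s^3\int_G\big(2\varphi''(\nabla\varphi,\nabla\varphi)-\gamma|\nabla\varphi|^2\big)w^2\\
&+s\kappa^2\int_G\gamma w^2-\frac s2\int_G\Delta(\Delta\varphi+\gamma)\,w^2-s\int_{\partial G}\partial_\nu\varphi\,|\partial_\nu w|^2 .
\end{align*}
The term containing $\kappa$ is nonnegative. Since $\varphi''=\alpha^2\varphi\,\nabla\psi\otimes\nabla\psi+\alpha\varphi\,\psi''$, the first two integrands are bounded from below by $k|\nabla w|^2$ and $k|\nabla\varphi|^2w^2$, where $k=\varphi\,(\alpha^2|\nabla\psi|^2-2\alpha\|\psi''\|_{L^\infty})$. Fix $\alpha$ so that $k>0$ on $\bar G\setminus G_0$. The lemma follows for $s$ large.
\end{proof}

From now on, $V$ and $F$ are as in Proposition \ref{Pstat}, and no constant depends on $N$, $M$, $V$ or $F$. For two nonnegative quantities $P,Q$ depending on $V$, we write $P\prec Q$ if there are $c,C>0$ such that
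\begin{equation}\label{prec}
P\le e^{Cs}(Q+\|F\|)+Ce^{-cs}\|AV\|\qquad\forall s\ge CM^{2/3}.
\end{equation}
This relation is transitive. Indeed, if $P\prec Q$ and $Q\prec Q'$, it suffices to use the second inequality with a large fixed multiple of $s$ in place of $s$.

Let $D_0\subset D_1\Subset D$ be two balls with the same center $y_0$ and with radii $r$ and $4r$, and let $\Sigma:=(-1,1)\times D_0$. The main step is to pass from the tube $\Sigma$ to the whole of $\Omega$, across the characteristic hypersurfaces. For $v\in\cD(A)$, the function $w=v_x$ solves $-\Delta w=Av$ with $w(1,y)=0$ and $\int_{-1}^1w\,dx=0$. These are the nonlocal conditions studied by Ionkin \cite{I} for the heat equation. A splitting into odd and even parts, which is a known device for such conditions, leads to a triangular system of two Dirichlet problems.

\begin{lemma}\label{Ltube}
We have $\|AV\|\prec\|V\|_{H^1(\Sigma)}$.
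\end{lemma}

\begin{proof}
Choose $\psi\in C^\infty(\bar D)$ with $\nabla\psi\ne0$ on $\bar D\setminus D_0$ and $\partial_\nu\psi\le0$ on $\partial D$. If $D$ is convex, take $\psi=-|y-y_0|^2$. If $D$ is of class $C^2$, then \cite[Lemma 1.1]{FI} provides a function in $C^2(\bar D)$ which is positive in $D$, vanishes on $\partial D$ and has no critical point in $\bar D\setminus D_0$; any smooth function close to it in $C^1(\bar D)$ will do. Let $\varphi=\varphi(y)$ be given by Lemma \ref{Lcar} with $G=D$ and $G_0=D_0$. We claim that for $s$ large
\begin{equation}\label{cartube}
s^3\|v\|_\varphi^2+s\|v_x\|_\varphi^2\le C\|Av\|_\varphi^2+e^{Cs}\|v\|_{H^1(\Sigma)}^2\qquad\forall v\in\cD(A).
\end{equation}

Let $K=1+2\|\nabla\varphi\|_{L^\infty}$. For $z\in H^2(D)\cap H^1_0(D)$ we have
\begin{align}
s^3\|z\|_\varphi^2&\le C\|\Delta_yz-\kappa^2z\|_\varphi^2+e^{Cs}\|z\|^2_{H^1(D_0)}&&\text{if }0\le\kappa\le Ks,\label{low}\\
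\kappa^4\|z\|_\varphi^2&\le2\|\Delta_yz-\kappa^2z\|_\varphi^2&&\text{if }\kappa>Ks.\label{high}
\end{align}
The first estimate comes from Lemma \ref{Lcar}. The second one comes from
\[
-\int_De^{2s\varphi}z(\Delta_yz-\kappa^2z)=\int_D|\nabla(e^{s\varphi}z)|^2+\int_D(\kappa^2-s^2|\nabla\varphi|^2)e^{2s\varphi}z^2\ge\frac34\kappa^2\|z\|_\varphi^2 .
\]

By density, it is enough to prove \eqref{cartube} when $v$ involves finitely many $e_j$. Write $v=p+q$, with $p$ odd and $q$ even in $x$, and set
\[
Z:=q_x+xp_x=(q+xp)_x-p .
\]
Both $p$ and $Z$ are odd in $x$. They vanish at $x=\pm1$, because $v(\pm1,y)=0$ and $Z(1,y)=v_x(1,y)=0$. If $f_e$ and $f_o$ are the even and odd parts of $f=\Delta v_x=-Av$, then
\begin{equation}\label{triang}
\Delta p_x=f_e,\qquad\Delta Z=f_o+xf_e+2p_{xx}.
\end{equation}
For $\kappa\in\{\pi,2\pi,\dots\}$, let $p_\kappa(y)=\int_{-1}^1p\sin(\kappa x)dx$ and $Z_\kappa(y)=\int_{-1}^1Z\sin(\kappa x)dx$. Using the second expression of $Z$ and an integration by parts, we see that
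\begin{equation}\label{loc}
\|p_\kappa\|_{H^1(D_0)}+\|Z_\kappa\|_{H^1(D_0)}\le C\kappa\|v\|_{H^1(\Sigma)} .
\end{equation}

We begin with $p$. We have
\[
(\Delta_y-\kappa^2)p_\kappa=\int_{-1}^1\Delta p\,\sin(\kappa x)\,dx=\frac1\kappa\int_{-1}^1f_e\,\big(\cos(\kappa x)-\cos\kappa\big)dx .
\]
As $\varphi$ does not depend on $x$, this gives $\|(\Delta_y-\kappa^2)p_\kappa\|_\varphi\le C\kappa^{-1}\|f\|_\varphi$. By \eqref{low}, \eqref{high} and \eqref{loc},
\[
(s^3+s\kappa^2+\kappa^4)\|p_\kappa\|_\varphi^2\le
\begin{cases}
C(\kappa^{-2}+s^{-1})\|f\|_\varphi^2+e^{Cs}\|v\|_{H^1(\Sigma)}^2&\text{if }\kappa\le Ks,\\
C\kappa^{-2}\|f\|_\varphi^2&\text{if }\kappa>Ks .
\end{cases}
\]
The first case occurs for at most $Ks$ values of $\kappa$. Parseval's identity therefore yields
\begin{equation}\label{estp}
s^3\|p\|_\varphi^2+s\|p_x\|_\varphi^2+\|p_{xx}\|_\varphi^2\le C\|f\|_\varphi^2+e^{Cs}\|v\|_{H^1(\Sigma)}^2 .
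\end{equation}
Next, $(\Delta_y-\kappa^2)Z_\kappa$ is the sine coefficient of $\Delta Z$. Summing \eqref{low} and \eqref{high} with $z=Z_\kappa$, and using \eqref{triang}, \eqref{loc} and \eqref{estp}, we obtain
\begin{equation}\label{estZ}
s^3\|Z\|_\varphi^2\le C\|\Delta Z\|_\varphi^2+e^{Cs}\|v\|_{H^1(\Sigma)}^2\le C\|f\|_\varphi^2+e^{Cs}\|v\|_{H^1(\Sigma)}^2 .
\end{equation}
Since
\[
v=(1-x)p-\int_x^1(Z+p)\,dx',\qquad v_x=Z+(1-x)p_x,
\]
the claim \eqref{cartube} follows from \eqref{estp} and \eqref{estZ}.

We now sum \eqref{cartube} over the components of $V$ and insert \eqref{ineq}. For $s\ge CM^{2/3}$ with $C$ large, the terms $B^2\|V_x\|_\varphi^2$ and $M^2\|V\|_\varphi^2$ are absorbed by the left-hand side. Hence $\|V\|+\|V_x\|\le e^{Cs}(\|V\|_{H^1(\Sigma)}+\|F\|)$. Using \eqref{ineq} once more, we get the same bound for $\|AV\|$.
\end{proof}

In the next two lemmas, $\chi\in C_c^\infty(D_1)$ satisfies $0\le\chi\le1$, with $\chi=1$ for $|y-y_0|\le2r$. We use Lemma \ref{Lcar} with $G=\Omega$, $G_0=\emptyset$, $\kappa=0$ and one of the two functions
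\[
\psi_\pm:=\pm x-|y-y_0|^2/r^2 .
\]
In both cases $\varphi_x$ does not vanish on $\bar\Omega$, and
\[
\varphi\ge\varphi_2:=e^{-2\alpha}\ \text{ on }\bar\Sigma,\qquad\varphi\le\varphi_3:=e^{-3\alpha}<\varphi_2\ \text{ where }|y-y_0|\ge2r .
\]
We shall also use the identity
\begin{equation}\label{transp}
2s\int_\Omega\varphi_xe^{2s\varphi}|W|^2=\Big[\int_De^{2s\varphi}|W|^2dy\Big]_{x=-1}^{x=1}-2\int_\Omega e^{2s\varphi}\,W\cdot W_x ,
\end{equation}
which holds whenever $W$ and $W_x$ are in $L^2(\Omega)$.

\begin{lemma}\label{Lface}
We have $\|V\|_{H^1(\Sigma)}\prec\|V_{xx}(1,\cdot)\|_{L^2(D_1)}$.
\end{lemma}

\begin{proof}
Let $Q$ denote the right-hand side. Take $\psi=\psi_+$, $z=\chi V$ and $W=\Delta z$. Then
\[
W_x=-\chi AV+2\nabla\chi\cdot\nabla_yV_x+(\Delta\chi)V_x,\qquad W(1,\cdot)=\chi V_{xx}(1,\cdot).
\]
(The second identity is clear for finite sums and extends by density.) The boundary term in Lemma \ref{Lcar} is nonnegative: $\partial_\nu\varphi<0$ at $x=-1$, and $\partial_\nu z=0$ on the rest of $\partial\Omega$. Since $\varphi_x>0$, Lemma \ref{Lcar} and \eqref{transp} give
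\[
s^5\|z\|_\varphi^2+s^3\|\nabla z\|_\varphi^2\le Cs^2\|W\|_\varphi^2\le C\|W_x\|_\varphi^2+e^{Cs}Q^2 .
\]
By \eqref{ineq} and \eqref{dom},
\[
\|W_x\|_\varphi\le2B\|z_x\|_\varphi+M\|z\|_\varphi+e^{Cs}\|F\|+Ce^{s\varphi_3}\|AV\| .
\]
The first two terms are absorbed when $s\ge CM^{2/3}$. We are left with
\[
e^{s\varphi_2}\|V\|_{H^1(\Sigma)}\le e^{Cs}(Q+\|F\|)+Ce^{s\varphi_3}\|AV\| .\qedhere
\]
\end{proof}

\begin{lemma}\label{Linter}
Let $\omega_1=(x_1,x_2)\times D_1$ with $-1<x_1<x_2<1$. Then
\[
\|V_{xx}(1,\cdot)\|_{L^2(D_0)}\prec\|V\|_{L^2(\omega_1)}+\|V_x\|_{H^1(\omega_1)} .
\]
\end{lemma}

\begin{proof}
Let $Q$ denote the right-hand side. Take $\psi=\psi_-$ and $\theta(x,y)=\chi_1(x)\chi(y)$, where $\chi_1$ is smooth, $0\le\chi_1\le1$, $\chi_1=0$ for $x\le x_1$ and $\chi_1=1$ for $x\ge x_2$. By Lemma \ref{Ldom}, $z=\theta V_x$ belongs to $H^2(\Omega)\cap H^1_0(\Omega)$. At $x=1$ we have $\partial_\nu z=\chi V_{xx}$ and $\partial_\nu\varphi<0$, while $\partial_\nu z=0$ on the rest of $\partial\Omega$. Thus Lemma \ref{Lcar} gives
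\[
s^3\|z\|_\varphi^2+e^{2s\varphi_2}\|V_{xx}(1,\cdot)\|_{L^2(D_0)}^2\le C\|\Delta z\|_\varphi^2 .
\]
The support of $\nabla\theta$ lies in $\bar\omega_1\cup\{|y-y_0|\ge2r\}$. By \eqref{ineq} and \eqref{dom},
\[
\|\Delta z\|_\varphi\le2B\|z\|_\varphi+M\|\theta V\|_\varphi+e^{Cs}(Q+\|F\|)+Ce^{s\varphi_3}\|AV\| .
\]
Finally, $W=\theta V$ vanishes at $x=\pm1$, so that \eqref{transp} gives
\[
s\|\theta V\|_\varphi\le C\|(\theta V)_x\|_\varphi\le C\|z\|_\varphi+e^{Cs}Q .
\]
For $s\ge CM^{2/3}$ the terms in $\|z\|_\varphi$ are absorbed, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pstat}]
Let $\eta\in C_c^\infty(\omega)$ and $k\in\{0,1\}$. Splitting the frequencies at $e^{2s}$, we have for $s\ge1$ the following inequality between Sobolev norms on the whole space:
\begin{equation}\label{freq}
\|\eta z\|_{H^k}\le e^{Cs}\|\eta z\|_{H^{-m-1}}+e^{-s}\|\eta z\|_{H^{k+1/2}} .
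\end{equation}

In case (B), choose $D_1\Subset\omega$ and $\eta=1$ on $D_1$. By \eqref{dom} and \eqref{freq} with $z=V_{xx}(1,\cdot)$ and $k=0$, we have $\|V_{xx}(1,\cdot)\|_{L^2(D_1)}\prec\|\cC V\|_{H^{-m}(\omega)}$. Lemmas \ref{Ltube} and \ref{Lface} then give
\begin{equation}\label{final}
\|AV\|\prec\|\cC V\|_{H^{-m}(\omega)} .
\end{equation}

In case (I), choose $\omega_1\Subset\omega$ and $\eta=1$ on $\omega_1$. By \eqref{dom} and \eqref{freq} with $(z,k)=(V,0)$ and $(z,k)=(V_x,1)$,
\[
\|V\|_{L^2(\omega_1)}+\|V_x\|_{H^1(\omega_1)}\prec\|\cC V\|_{H^{-m}(\omega)} .
\]
Lemmas \ref{Ltube} and \ref{Lface}, used with $r/4$ in place of $r$, give $\|AV\|\prec\|V_{xx}(1,\cdot)\|_{L^2(D_0)}$. With Lemma \ref{Linter}, we obtain \eqref{final} again.

It remains to take for $s$ a large fixed multiple of $M^{2/3}$ in \eqref{final}, so that the last term in \eqref{prec} is at most $\frac12\|AV\|$.
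\end{proof}

\section{Null controllability of the linearized equation}

Throughout this section $b$ satisfies \eqref{H}, and $\delta_0$ is as in Proposition \ref{Padj}. For a solution $v$ of \eqref{adj} on an open interval $I$, we set
\[
\cO(I):=\sup\Big\{\int_I\int_\omega h\,\cC v;\ \ h\in\cU(I)\text{ with compact support in }I,\ \|h\|_{\cU(I)}\le1\Big\}.
\]
This quantity is nondecreasing in $I$.

\begin{proposition}\label{Pobs}
There exists $C>0$ such that, if $I=(t_0,t_0+\delta)\subset J$ and $\delta\le\delta_0$, every solution $v\in X_0(I)$ of \eqref{adj} satisfies
\begin{equation}\label{obs}
\|v(t_0+\delta)\|\le e^{C/\delta^3}\cO(I).
\end{equation}
\end{proposition}

We need an elementary fact about polynomials.

\begin{lemma}\label{Lpol}
There exists $\Gamma\ge1$, depending only on $m$, such that every polynomial $P(\tau)=\sum_{n=0}^Np_n\tau^n$ with coefficients in $H^{-m}(\omega)$ satisfies
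\[
\Big(\sum_{n=0}^N\|p_n\|_{H^{-m}(\omega)}^2\Big)^{1/2}\le\Gamma^{N+1}\|P\|_{\cU(-1,1)'} .
\]
\end{lemma}

\begin{proof}
Using an orthonormal basis of $H_0^m(\omega)$, we may assume that the $p_n$ are real numbers. Let $|p|$ be their Euclidean norm. By the three-term recurrence, the moduli of the coefficients of the $n$-th Legendre polynomial have a sum at most $3^n$. Expanding $P(\tau/2)$ in Legendre polynomials, we get $|p|\le C^{N+1}\|P\|_{L^2(-1/2,1/2)}$. On the other hand $(1-\tau^2)^mP\in H^m_0(-1,1)$, so that
\[
\Big(\frac34\Big)^m\|P\|^2_{L^2(-1/2,1/2)}\le\int_{-1}^1(1-\tau^2)^mP^2d\tau\le C(N+1)^{m+1}|p|\,\|P\|_{H^{-m}(-1,1)} .
\]
The two estimates together prove the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pobs}]
\emph{Step 1.} We show that there are $C_1,C_2\ge1$, independent of $I$ and $v$, such that
\begin{equation}\label{approx}
\|v(t_0+\delta)\|\le e^{C_2N}\cO(I)+e^{-N}\|v(t_0)\|\qquad\text{for every integer }N\ge C_1\delta^{-3}.
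\end{equation}
We may assume that $\|v(t_0)\|=1$. Let $t_*=t_0+\delta/2$ and $R=c_0\delta^{3/2}$. By \eqref{adjest}, we can fix $c_0>0$ so that $R\le\delta/4$, $BR\le1/2$ and
\begin{equation}\label{R}
\|A\partial_t^nv(t)\|\le n!\,R^{-n-1}\qquad\text{for }|t-t_*|\le\delta/4,\ n\in\N .
\end{equation}
Put $\eta=e^{-3}/\Gamma$, $\rho=\eta R$ and $M=(N+1)/\rho$. Define $v_n$ and $V$ by \eqref{taylor} with $t=t_*$. By \eqref{system}, the inequality \eqref{ineq} holds with $F=Mv_{N+1}$. By \eqref{R},
\[
\|F\|\le CMR^{-1}\eta^{N+1},\qquad\Big\|A\Big(v(t_*+\rho\tau)-\sum_{n=0}^Nv_n\tau^n\Big)\Big\|\le R^{-1}\eta^{N+1}\quad\text{for }|\tau|\le1 .
\]
By a change of variable, the norm of $\tau\mapsto\cC v(t_*+\rho\tau)$ in $\cU(-1,1)'$ is at most $\rho^{-m-1/2}\cO(I)$. Lemma \ref{Lpol} then gives
\[
\|\cC V\|_{H^{-m}(\omega)}\le\Gamma^{N+1}\big(\rho^{-m-1/2}\cO(I)+CR^{-1}\eta^{N+1}\big).
\]
We insert these bounds in \eqref{stat}. Since $R^{-1}\le\rho^{-1}\le M$, the powers of $R^{-1}$, $\rho^{-1}$ and $M$ can be included in the exponential, and we obtain
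\[
\|v(t_0+\delta)\|\le C\|v(t_*)\|\le C\|AV\|\le e^{CM^{2/3}}\big(\Gamma^{N+1}\cO(I)+e^{-3(N+1)}\big).
\]
Finally $M^{2/3}=(\eta c_0)^{-2/3}(N+1)^{2/3}\delta^{-1}$. Hence $CM^{2/3}\le N+1$ as soon as $N\ge C_1\delta^{-3}$ with $C_1$ large, and \eqref{approx} follows.

\emph{Step 2.} We iterate, as in \cite{Mi}. For $k\ge1$, the interval $I_k=(t_0+\frac\delta{k+1},t_0+\frac\delta k)$ has length at least $\delta/(2k^2)$. Thus \eqref{approx} applies on $I_k$ with $N=N_0k^6$, where $N_0=\lceil8C_1\delta^{-3}\rceil$. As $v$ is bounded in $L^2(\Omega)$ and $\cO(I_k)\le\cO(I)$, chaining these inequalities gives
\[
\|v(t_0+\delta)\|\le\cO(I)\sum_{k\ge1}\exp\Big(N_0\Big(C_2k^6-\sum_{i<k}i^6\Big)\Big).
\]
There is a constant $C_3$ such that $C_2k^6-\sum_{i<k}i^6\le C_3-k$ for all $k\ge1$. The series is therefore at most $e^{C_3N_0}$, which proves \eqref{obs}.
\end{proof}

\begin{theorem}\label{T5}
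Let $d\in\{1,2\}$, let $\omega$ be as in {\rm(B)} or {\rm(I)}, and let $b$ satisfy \eqref{H}. There exists $C>0$ such that the following holds for every interval $I=(t_1,t_2)\subset J$ of length $\delta\le\delta_0$.

{\rm(i)} For every $w_0\in L^2(\Omega)$ there is $h\in\cU(I)$, with $\|h\|_{\cU(I)}\le e^{C/\delta^3}\|w_0\|$, such that the solution of \eqref{linb} satisfies $w(t_2)=0$.

{\rm(ii)} The states $w(t_2)$ obtained with $w_0=0$ and $h\in\cU(I)$ are dense in $L^2(\Omega)$.
\end{theorem}

\begin{proof}
Write $w(t_2)=Sw_0+Lh$, where $S:L^2(\Omega)\to L^2(\Omega)$ and $L:\cU(I)\to L^2(\Omega)$ are bounded. Given $\phi_2\in L^2(\Omega)$, let $v$ solve \eqref{adj} on $(-t_2,-t_1)$, with the coefficient $b(-x,y,-t)$ and the initial state $\phi_2(-x,y)$. The function $\phi(x,y,t)=v(-x,y,-t)$ belongs to $C(\bar I;L^2(\Omega))\cap C^\infty([t_1,t_2);\cD(A^*))$, and
\[
\phi_t+A^*\phi+b\phi_x=0,\qquad\phi(t_2)=\phi_2 .
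\]
If $h$ has compact support in $I$, then \eqref{weak} gives
\[
(w(t_2),\phi_2)=(w_0,\phi(t_1))+\int_I(h_1,\phi)\,dt+\int_I\int_Dh_2\,\phi_{xx}(-1,y,t)\,dy\,dt .
\]
Such controls are dense in $\cU(I)$. Hence $S^*\phi_2=\phi(t_1)$ and $\|L^*\phi_2\|_{\cU(I)}=\cO((-t_2,-t_1))$, where in case (I) the observation set is the mirror image of $\omega$. By Proposition \ref{Pobs},
\[
\|S^*\phi_2\|\le e^{C/\delta^3}\|L^*\phi_2\|_{\cU(I)} .
\]
The linear form $L^*\phi_2\mapsto-(w_0,S^*\phi_2)$ is thus well defined, with norm at most $e^{C/\delta^3}\|w_0\|$. It is represented by some $h\in\cU(I)$ of the same norm, and $Lh=-Sw_0$. This proves (i).

If $L^*\phi_2=0$, then Proposition \ref{Pobs} on $(-t_2,-t)$ gives $\phi(t)=0$ for all $t\in I$. By continuity $\phi_2=0$. This proves (ii).
\end{proof}

\begin{remark}
With $b=a$, $d=1$ and case {\rm(B)}, Theorem \ref{T5} shows that the system of \cite{CR} is null controllable in any time from any open piece of the left side. We do not claim that the exponent $3$ in the cost is optimal.
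\end{remark}

\section{Controllability to the trajectories}

We control the linearized equation on a sequence of shrinking intervals, as in \cite{ACU}. The error is squared at each step, and this compensates for the growth of the cost.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $b=a+\bar u$, let $J$ be given by Corollary \ref{Cb}, and let $r_0,K$ be given by Proposition \ref{Pnl}. Choose $\delta\le\delta_0$ and times $\tau_0<\tau_1<\cdots$ in $J$ with
\[
\tau_{k+1}-\tau_k=\delta\,(2/3)^{k/3}.
\]
Set $\tau_\infty=\lim\tau_k\in J$ and $I_k=(\tau_k,\tau_{k+1})$. We construct $u$ step by step, and we write $\epsilon_k=\|u(\tau_k)-\bar u(\tau_k)\|_\cH$.

On $(0,\tau_0)$ we use no control. If $r$ is small, Proposition \ref{Pnl} gives $\epsilon_0\le C\|u_0-\bar u(0)\|_\cH$.

Suppose that $u$ is constructed up to time $\tau_k$. Let $h^k\in\cU(I_k)$ be the control of Theorem \ref{T5} (i) for $w_0=u(\tau_k)-\bar u(\tau_k)$. Its norm is at most $C\exp(C\delta^{-3}(3/2)^k)\epsilon_k$. Therefore, setting $\Lambda_k=\exp(C_4(3/2)^k)$ with $C_4$ large and independent of $k$ and $u_0$, we have
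\[
\epsilon_k+\|h^k\|_{\cU(I_k)}\le\Lambda_k\epsilon_k,\qquad K\big(\epsilon_k+\|h^k\|_{\cU(I_k)}\big)^2\le\Lambda_k\epsilon_k^2 .
\]
The solution $w$ in Proposition \ref{Pnl} (ii) coincides with that of Theorem \ref{T5}, by uniqueness in $L^2(\Omega)$, so that $w(\tau_{k+1})=0$. If $\Lambda_k\epsilon_k\le r_0$, the solution $u$ with the control $h^k$ thus exists on $\bar I_k$, and \eqref{quad} gives
\[
\epsilon_{k+1}\le\Lambda_k\epsilon_k^2 .
\]
Take $r$ so small that $\theta:=\Lambda_0^2\epsilon_0\le\min(r_0,1/2)$. Since $\Lambda_{k+1}^2=\Lambda_k^3$, an induction shows that the construction never stops and that
\[
\epsilon_k\le\Lambda_k^{-2}\theta^{2^k},\qquad\|h^k\|_{\cU(I_k)}\le\Lambda_k\epsilon_k\le\theta^{2^k}\qquad\forall k\ge0 .
\]
The series $h=\sum_kh^k$ converges in $\cU(0,T)$, and $\|h\|_{\cU(0,T)}\le2\theta\le C\|u_0-\bar u(0)\|_\cH$.

Decreasing $r$ if necessary, we apply Proposition \ref{Pnl} (ii) on $(0,T)$. The solution with the data $u_0$ and $h$ exists on $[0,T]$ and is continuous in $\cH$. By uniqueness, it agrees on $[0,\tau_\infty)$ with the function constructed above. As $\epsilon_k\to0$, we get $u(\tau_\infty)=\bar u(\tau_\infty)$. The control vanishes after $\tau_\infty$, and hence $u(T)=\bar u(T)$.
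\end{proof}

\section{Global null controllability and stabilization}

In this section $d=1$. By \eqref{energy}, the $L^2$ norm does not increase along a trajectory. We first show that a small control makes it decrease strictly.

\begin{lemma}\label{Ldec}
Let $u_*\in L^2(\Omega)$, $u_*\ne0$. There exist $\alpha>0$, $h\in\cU(0,1)$ and a neighborhood $\mathcal N$ of $u_*$ in $L^2(\Omega)$ such that, for all $u_0\in\mathcal N$, the solution of \eqref{A1}-\eqref{A5} exists on $[0,1]$ and satisfies $\|u(1)\|\le\|u_0\|-\alpha$.
\end{lemma}

\begin{proof}
Let $\bar u$ be the trajectory starting from $u_*$, let $J\subset(0,1)$ be given by Corollary \ref{Cb}, and let $I=(t_1,t_2)\subset J$ have length at most $\delta_0$. Let $L$ be the operator in the proof of Theorem \ref{T5}, for $b=a+\bar u$. Its range is dense, so there is $h_*\in\cU(I)$ with $\|\bar u(t_2)+Lh_*\|\le\|u_*\|/2$. Since $\|\bar u(t_2)\|\le\|u_*\|$, convexity gives
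\[
\|\bar u(t_2)+\theta Lh_*\|\le(1-\theta/2)\|u_*\|\qquad\forall\theta\in(0,1).
\]
Take $h=\theta h_*$ and $\|u_0-u_*\|<\theta^2$. By Proposition \ref{Pnl} (ii) on $(0,t_2)$, we have for $\theta$ small enough
\[
\|u(t_2)\|\le(1-\theta/2)\|u_*\|+C\theta^2\le\|u_0\|-\theta\|u_*\|/4 .
\]
After time $t_2$ the solution is a trajectory, and its norm does not increase.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $r$ be given by Theorem \ref{T1} for $\bar u=0$ and $T=1$. By \eqref{energy}, there is $R'$ such that every trajectory with $\|u_0\|\le R$ satisfies $u(t')\in H^1_0(\Omega)$ and $\|\nabla u(t')\|\le R'$ at some time $t'\in(0,1)$. The set
\[
\mathcal K:=\{u\in H^1_0(\Omega);\ r\le\|u\|\le R,\ \|\nabla u\|\le R'\}
\]
is compact in $L^2(\Omega)$. We cover it by finitely many of the neighborhoods in Lemma \ref{Ldec}, and we choose $\alpha>0$ smaller than each of the corresponding constants.

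Let $\|u_0\|\le R$. We use no control up to time $t'$. If $\|u(t')\|\le r$, we use no control up to time $2$. Otherwise $u(t')\in\mathcal K$; we then apply Lemma \ref{Ldec} on $(t',t'+1)$, and no control on $(t'+1,2)$. In both cases
\[
\|u(2)\|\le\|u_0\|\qquad\text{and}\qquad\|u(2)\|\le\max(r,\|u_0\|-\alpha).
\]
After $n=\lceil R/\alpha\rceil$ repetitions, $\|u(2n)\|\le r$. Theorem \ref{T1} then brings the state to $0$ at time $T=2n+1$. The concatenated control belongs to $\cU(0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We follow the compactness-uniqueness scheme of \cite{PVZ,P}. Let $\omega\subset\Omega$ be a nonempty open set in which $\beta>0$ a.e. We claim that for every $R>0$ there is $q(R)\in(0,1)$ such that
\begin{equation}\label{contr}
\|u(1)\|\le q(R)\|u_0\|\qquad\text{whenever }\|u_0\|\le R .
\end{equation}
The theorem follows from this with $\nu=-\log q(1)$. Indeed, by \eqref{contr}, the solutions with $\|u_0\|\le R$ enter the unit ball within a time that depends only on $R$.

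If \eqref{contr} fails, there are solutions $u^n$ with $0<\alpha_n:=\|u^n(0)\|\le R$ such that the functions $v^n=u^n/\alpha_n$ satisfy $\|v^n(1)\|\to1$. By \eqref{energy}, $\|v^n(t)\|\to1$ uniformly on $[0,1]$, $\beta v^n\to0$ in $L^2(\Omega\times(0,1))$, and $(v^n)$ is bounded in $X_0(0,1)$. The function $v^n$ solves \eqref{lin} with
\[
f^n=-\beta v^n,\qquad g^n=-av^n-\alpha_n(v^n)^2/2,
\]
and $(g^n)$ is bounded in $L^2(\Omega\times(0,1))$. In particular $(v^n_t)$ is bounded in $L^2(0,1;H^{-2}(\Omega))$. By the Aubin-Lions lemma, we may assume that $\alpha_n\to\alpha$, that $v^n(0)$ converges weakly, and that $v^n\to v$ strongly in $L^2(\Omega\times(0,1))$. Then $g^n$ converges weakly to $g=-av-\alpha v^2/2$.

The solution map of \eqref{lin} is linear and bounded, hence weakly continuous. Thus $v\in X_0(0,1)$ solves $v_t=Av+g_x$, and
\[
\|v(t)\|=1\quad\forall t\in[0,1],\qquad v=0\quad\text{in }\omega\times(0,1).
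\]
The function $\alpha v$ is a trajectory. By Corollary \ref{Cb}, $b=a+\alpha v$ satisfies \eqref{H} on some interval $J\subset(0,1)$. On $J$ we have $g_x=-bv_x$, so that $v$ solves \eqref{adj}. Proposition \ref{Pobs} in case (I) now shows that $v(t)=0$ for some $t\in J$, a contradiction.
\end{proof}

\end{document}
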